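\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\el}{\mathfrak l}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\FPdim}{\operatorname{FPdim}}

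\begin{document}
\title{The square-free part of a braided finite tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an integral modular category, not assumed to be semisimple, has a pointed Deligne factor of dimension $p$ for every odd prime $p$ dividing its Frobenius-Perron dimension exactly once. No condition is imposed on the remaining prime factors. We deduce that every braided finite tensor category of odd dimension is an equivariantization of the product of a cyclic pointed category and a modular category in whose dimension every prime factor is repeated. The proof uses $p$-adic blocks of the Grothendieck ring and invariants of torus links. As an application, a braided finite tensor category of odd cube-free dimension with at most two repeated prime factors is semisimple.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

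\section*{Introduction}

We consider finite tensor categories over an algebraically closed field $\kk$ of characteristic zero. \emph{Dimension} always means Frobenius-Perron dimension. A tensor category is \emph{integral} if its objects have integer dimension. A braided finite tensor category is \emph{nondegenerate} if its transparent objects are trivial, and \emph{modular} if it is nondegenerate and ribbon. Modular categories are not required to be semisimple.

Brugui\`eres and Natale \cite{BN} introduced exact sequences of tensor categories. They used them to prove that a braided fusion category of odd square-free dimension is tensor equivalent to $\rep\Gamma$ for some finite group $\Gamma$. Their proof passes to a modular quotient, which turns out to be pointed. The underlying fact is that in a modular \emph{fusion} category the squared dimension of a simple object divides the dimension of the category.

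Later work has gone in two directions. The first keeps semisimplicity and allows a small number of primes to occur to higher powers, see \cite{Na2, DN, BD}. The second drops semisimplicity. Quasitriangular Hopf algebras of square-free dimension are semisimple, by \cite{Na1} in odd dimension and \cite{BYZ} in general. Very recently, semisimplicity was proved for Hopf algebras of dimension $pq$ \cite{ZLY}, and for finite tensor categories of dimension $p$ \cite{EGNO2} and $pq$ \cite{EN}, where $p\neq q$ are primes.

What can be said about a prime which divides the dimension once, if one assumes neither semisimplicity nor anything about the other primes? The divisibility property above is then unavailable. We show that the answer is nevertheless the simplest possible. Denote by $\C(\ZZ/m,Q)$ the pointed braided category attached to a nondegenerate quadratic form $Q$ on $\ZZ/m$.

\begin{maintheorem}\label{A}
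Let $\B$ be an integral modular category and let $p$ be an odd prime dividing $\FPdim\B$ exactly once. Then there is a braided equivalence
$$\B\simeq\C(\ZZ/p,Q)\boxtimes\B_0,$$
where $\B_0\subset \B$ consists of the objects on which all eigenvalues of the twist have order prime to $p$.
\end{maintheorem}

We are not aware of a reference for this statement even when $\B$ is semisimple. Integrality cannot be omitted, since the metaplectic category $SO(p)_2$ has dimension $4p$ and only two invertible objects. In odd dimension, the result of \cite{BN} extends to all braided categories as follows. An integer is \emph{powerful} if it is divisible by the square of each of its prime factors.

\begin{maintheorem}\label{B}
Let $\B$ be a braided finite tensor category whose dimension is an odd integer. Then $\B$ is an equivariantization, giving an exact sequence of braided tensor categories
$$\rep G\longrightarrow\B\longrightarrow\C(\ZZ/m,Q)\boxtimes\D,$$
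where $G$ is a finite group, $m$ is square-free, and $\D$ is an integral modular category whose dimension is powerful and prime to $m$.
\end{maintheorem}

Thus, up to finite group actions, the classification in odd dimension reduces to modular categories of powerful dimension. Combining this with an argument from \cite{EN}, we obtain:

\begin{maintheorem}\label{C}
Let $\B$ be a braided finite tensor category whose dimension is an odd cube-free integer with at most two repeated prime factors. Then $\B$ is semisimple.
\end{maintheorem}

Cubes must be excluded, because of the small quantum group of $\mathfrak{sl}_2$. We have not been able to remove the bound on the number of repeated primes. Doing so would show, by passing to centers, that all finite tensor categories of odd square-free dimension are semisimple. For Hopf algebras this is a question of Andruskiewitsch \cite[Question 6.5]{An}, and it is not settled here.

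The proof of Theorem \ref{A} studies the characters of the Grothendieck ring which are congruent to $\FPdim$ modulo $p$. Apart from $\FPdim$, they form a single Galois orbit, and their idempotents span a projective representation of $\SL_2(\ZZ/p)$. A positivity argument then shows that they agree with $\FPdim$ precisely on $\B_0$, so that $\B_0$ is a tensor subcategory of index $p$. We use the formal codegrees introduced in \cite{EGNO2}. We also need nonsemisimple forms of several arguments with Frobenius-Schur indicators from \cite{KSZ, NS, SZ}, which we prove.

The paper is organized as follows. Section \ref{prelim} collects notation and known results. In Section \ref{rot} we study operators on the Grothendieck ring attached to torus knots. In Section \ref{codeg} we use them to compare Galois conjugate codegrees. Theorem \ref{A} is proved in Section \ref{block}, and Theorems \ref{B} and \ref{C} in Section \ref{odd}.

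\section{Modular categories and their Grothendieck rings}\label{prelim}

\subsection{Conventions and notations}
We identify the algebraic numbers in $\kk$ with those in $\mathbb C$, and write $\overline\ZZ$ for the ring of algebraic integers. Tensor subcategories are full and closed under subquotients. The centralizer of a tensor subcategory $\E$ of a braided category is denoted by $\E'$. We use the following facts.

\begin{enumerate}[(F1)]
\item An integral finite tensor category is the representation category of a finite dimensional quasi-Hopf algebra \cite{EO}.
\item A finite tensor category of odd integer dimension is integral, and the order of its group $\Aut_\otimes(\id)$ divides its dimension \cite[Section 2]{EGNO2}.
\item The dimension of a tensor subcategory divides that of the ambient category in $\overline\ZZ$ \cite[Theorem 7.17.6]{EGNO}.
\item If $\B$ is nondegenerate, then $\FPdim\E\,\FPdim\E'=\FPdim\B$ and $\E''=\E$ \cite{Sh}. If $\E$ is nondegenerate too, then so is $\E'$, and $\B\simeq\E\boxtimes\E'$ \cite{LW}.
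\item A finite tensor category of prime dimension is a pointed fusion category \cite[Theorem A]{EGNO2}.
\end{enumerate}

Until the end of Section \ref{block}, $\B$ is an integral finite ribbon category with braiding $c$ and twist $\theta$. We set $d=\FPdim$, $M=\FPdim\B$ and $c^2_{X,Y}=c_{Y,X}c_{X,Y}$. The letter $U$ runs over the simple objects of $\B$, and $P_U$ is the projective cover of $U$.

\subsection{Characters and codegrees}
Let $A$ be the Grothendieck ring of $\B$, and let $K$ be the $A$-module with $\ZZ$-basis $(P_U)$. The pairing $\langle P,X\rangle=\dim\Hom(P,X)$ between $K$ and $A$ is perfect, and $\langle YP,X\rangle=\langle P,Y^*X\rangle$. The Cartan map $K\to A$ is written $P\mapsto\overline P$, and $J\subset A_\kk$ is the ideal spanned by its image $\overline K$. For a character $\varphi$ of $A$, we abbreviate $\varphi(\overline P)$ to $\varphi(P)$ and put
$$R_\varphi=\sum_U\varphi(U^*)P_U\in K_\kk,\qquad f_\varphi=\varphi(R_\varphi).$$
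Then $xR_\varphi=\varphi(x)R_\varphi$ for $x\in A$. The element $R=R_d$ is the class of a projective object, and $f_d=M$. We call $\varphi$ \emph{regular} if $\varphi(J)\neq0$.

\begin{lemma}[{\cite[Section 3 and Lemma 4.3]{EGNO2}}]\label{known}
Let $\varphi$ be a character of $A$.
\begin{enumerate}
\item We have $|\varphi(X)|\le d(X)$ for all objects $X$. If $|f_\varphi|=M$, there is $\xi\in\Aut_\otimes(\id_\B)$ such that $\varphi(U)=\xi_Ud(U)$ for all $U$.
\item Assume $\B$ is modular. Then $\overline{R}_\varphi=\sum_U\varphi(P_{U^*})U$, and $\varphi$ is regular if and only if $f_\varphi\ne0$. The elements $e_\varphi=\overline{R}_\varphi/f_\varphi$, with $\varphi$ regular, are orthogonal idempotents forming a basis of $J^2$.
\end{enumerate}
\end{lemma}

In the modular case it follows that, for $P\in K_\kk$ and $j\geq3$,
\begin{equation}\label{powers}
e_\varphi P=\frac{\varphi(P)}{f_\varphi}R_\varphi,\qquad P^j=\sum_{\varphi\text{ regular}}\frac{\varphi(P)^j}{f_\varphi}R_\varphi .
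\end{equation}

\subsection{The twist and the Hopf link form}
The scalars $\theta_U$ are roots of unity \cite{Et}. Let $N$ be the least common multiple of their orders. Let $T$ be the operator on $A_\kk$ and $K_\kk$ which multiplies $U$ and $P_U$ by $\theta_U$. It commutes with the Cartan map. Fractions in exponents of $T$ are computed modulo $N$, and $\sigma_k$ is the automorphism $\zeta_N\mapsto\zeta_N^k$ of $\QQ(\zeta_N)$. For a prime $p$, we denote by $T_p$ the $p$-primary part of $T$.

For $g\in\End(X)$, with generalized eigenobjects $X_\lambda$, put
$$[X,g]=\sum_\lambda\lambda\,[X_\lambda]=\sum_U\Tr\bigl(g\mid\Hom(P_U,X)\bigr)\,U\in A_\kk.$$

Assume now that $\B$ is modular. By \cite{GR}, its projective objects carry a nondegenerate modified trace $t$. Moreover the partial trace $\rho(X)_Y$ of $c^2_{X,Y}$ over $X$ defines an injective algebra morphism $\rho:A_\kk\to\End(\id_\B)$. The modified trace yields an isotopy invariant of colored framed oriented links in $S^3$ having at least one projective color \cite{GKP}. Its value on the closure of a braid is the modified trace of the braid.

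For $P$ projective, put $h(X,P)=t_{X\otimes P}(c^2_{X,P})$. A filtration of $X$ induces a split filtration of $X\otimes P$, and the modified trace of a triangular endomorphism is the sum of those of its diagonal blocks. So $h$ is additive in $X$. Using a $g$-stable composition series of $X$, we get
\begin{equation}\label{hopf}
t_{X\otimes P}\bigl((g\otimes\id)c^2_{X,P}\bigr)=h([X,g],P).
\end{equation}
Since $h$ is symmetric on projective objects, it induces a symmetric bilinear form on $J$ (compare \cite[Lemma 4.1]{EGNO2}).

\begin{lemma}\label{form}
The form $h$ is nondegenerate on $J$. The adjoints of the multiplication operators by elements of $A$ are simultaneously diagonalizable and commute with $T$.
\end{lemma}

\begin{proof}
For $y\in J$, $P$ projective and $g\in\End(P)$, Equation \eqref{hopf} reads $t_P(\rho(y)g)=h([P,g],y)$. If $y$ is in the radical of $h$, this gives $\rho(y)=0$, hence $y=0$. Taking $g=\rho(V)$ shows that the adjoint of multiplication by $V$ sends $\overline P_U$ to $\rho(V)_U\overline P_U$.
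\end{proof}

In particular $V\in A$ acts on $J$ as $\sum_\varphi\varphi(V)E_\varphi$, where the $E_\varphi$ are the projections onto the joint eigenspaces. If $\varphi$ is regular, $E_\varphi$ is multiplication by $e_\varphi$ and has rank one.

\section{Rotations and torus links}\label{rot}

\subsection{The rotation}\label{rotation}
For objects $V,Z$ and $m\ge1$, let $r$ be the automorphism of $V^{\otimes m}\otimes Z$ which rotates the copies of $V$ one step around $Z$:
$$r=(\id_{V^{\otimes m-1}}\otimes c_{Z,V})\;c_{V,V^{\otimes m-1}\otimes Z}\;(\theta_V\otimes\id).$$
It is natural in $V$ and $Z$, and it satisfies
\begin{equation}\label{full}
r^m=\theta_{V^{\otimes m}\otimes Z}\,(\id\otimes\theta_Z^{-1}).
\end{equation}
In particular its eigenvalues are roots of unity. For $l\ge0$ prime to $m$, put
$$W_{m,l}(V)Z=[V^{\otimes m}\otimes Z,\,r^l]\in A\otimes\overline\ZZ .$$
This element lies in $\overline K\otimes\overline\ZZ$ if $V$ or $Z$ is projective. In the semisimple case its coordinates are generalized Frobenius-Schur indicators \cite{NS}.

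The expression $W_{m,l}(V)Z$ is clearly additive on exact sequences in $Z$. It is also additive in $V$. Indeed, a subobject $V'\subset V$ gives an $r$-stable filtration of $V^{\otimes m}\otimes Z$ by the number of factors in $V'$. The associated graded object is a direct sum indexed by words in $V'$ and $V/V'$. These are shifted cyclically by $r^l$, so only the two constant words contribute to traces. We thus obtain a linear map $W_{m,l}:A_\kk\to\End(A_\kk)$. The operator $W_{1,0}(V)$ is multiplication by $V$.

Let $m$ be a power of a prime $\ell\nmid N$, and let $\el$ be a prime of $\overline\ZZ$ above $\ell$. For $Z$ indecomposable and $\lambda$ an eigenvalue of $r$, Equation \eqref{full} shows that $\lambda^m$ is the ratio of the twist eigenvalues of $(V^{\otimes m}\otimes Z)_\lambda$ and $Z$. As $m$-th roots of unity are congruent to $1$ modulo $\el$, we obtain
\begin{equation}\label{frob}
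W_{m,l}(V)Z\equiv T^{l/m}\,V^m\,T^{-l/m}Z\pmod{A\otimes\el}.
\end{equation}
If $Z$ is projective, this congruence holds modulo $\overline K\otimes\el$.

\subsection{Idempotents and the twist}
The next result is analogous to Osima's theorem that block idempotents of a finite group are supported on $p$-regular elements. We fix an embedding $\overline\QQ\subset\overline\QQ_p$, and $\ZZ_p$ denotes the $p$-adic integers. The category $\B$ need not be nondegenerate.

\begin{proposition}\label{osima}
Let $p$ be any prime. Multiplication by an idempotent $e\in A\otimes\ZZ_p$ commutes with $T_p$, both on $A\otimes\overline\QQ_p$ and on $K\otimes\overline\QQ_p$.
\end{proposition}

\begin{proof}
Choose an object $V$ whose class is congruent to $e$ modulo $p$, so that $V^{p^j}$ tends to $e$. Let $Z,U$ be simple objects such that $p$ divides the order of $\theta_U/\theta_Z$. By (F1), the ribbon category $\B$ and the objects $V,Z,P_U$ are defined over a finitely generated field $F$. We may assume that $F$ contains a primitive $2p$-th root of unity. Let $p^a$ be the number of roots of unity of $p$-power order in $F$.

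By \eqref{full}, every eigenvalue of $r$ on $\Hom(P_U,V^{\otimes p^j}\otimes Z)$ is a root of unity of order divisible by $p^{j+1}$. For $j\geq a$, its degree over $F$ is therefore divisible by $p^{j+1-a}$. The characteristic polynomial of $r$ has coefficients in $F$, so $p^{j+1-a}$ divides the dimension of this space. In the limit, the coefficient of $U$ in $eZ$ is zero. The assertion for $K$ follows by duality.
\end{proof}

\subsection{The symmetry of torus links}
From now until the end of Section \ref{block}, $\B$ is modular.

Let $m,l\geq 1$ be coprime. Consider the standard decomposition of $S^3\subset\mathbb C^2$ into two solid tori. Let $L_{m,l}(Z,V,Z')$ be the link formed by the two cores, with zero framing and colors $Z$ and $Z'$, and by the curve of class $(m,l)$ on the common boundary, with the surface framing and color $V$. This is the closure of the braid $r^l$ on $V^{\otimes m}\otimes Z$ together with its axis, colored by $Z'$. If $Z'$ is projective, its invariant is $h(W_{m,l}(V)Z,Z')$ by \eqref{hopf}. Exchanging the coordinates of $\mathbb C^2$ preserves the orientation of $S^3$, and gives an isotopy
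\begin{equation}\label{swap}
L_{m,l}(Z,V,Z')\cong L_{l,m}(Z',V,Z).
\end{equation}

Restrict all operators to $J$, and denote by $\dagger$ the adjoint with respect to $h$. By \eqref{swap} we have $W_{l,m}(V)=W_{m,l}(V)^\dagger$. We define $W_{0,1}(V)=W_{1,0}(V)^\dagger$ and $\check T=(T^\dagger)^{-1}$. Then, for all coprime $m,l\geq0$,
\begin{equation}\label{cov}
T\,W_{m,l}(V)\,T^{-1}=W_{m,l+m}(V),\qquad \check T\,W_{m,l}(V)\,\check T^{-1}=W_{m+l,l}(V).
\end{equation}
The first identity follows from \eqref{full} if $m\geq1$, and from Lemma \ref{form} if $m=0$. The second is its adjoint. Note that $T^N=\check T^N=1$.

\begin{proposition}\label{galois}
The following hold on $J$.
\begin{enumerate}
\item The characters of $A$ occurring in $J$ take their values in $\QQ(\zeta_N)$.
\item If $m$ is prime to $N$ and $V\in A$, then
$$W_{m,l}(V)=T^{l/m}\Bigl(\sum_\varphi\sigma_m(\varphi(V))E_\varphi\Bigr)T^{-l/m}.$$
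\item The map $W_v$ depends only on the class of $v=(m,l)$ in $(\ZZ/N)^2$. For $\varphi$ regular and $k\in(\ZZ/N)^\times$ we have $W_{kv}(e_\varphi)=W_v(e_{\sigma_k^{-1}\varphi})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1). If $\ell\equiv1\pmod N$ is prime, then $W_{\ell,1}=W_{1,1}$ by \eqref{cov}. Let $y\in J$ be a $\varphi$-eigenvector with algebraic coordinates. Applying \eqref{frob} to $Ty$ gives $\varphi(V)^\ell\equiv\varphi(V)$ modulo every $\el$ above $\ell$, for almost all such $\ell$. By Chebotarev's theorem, $\varphi(V)$ is fixed by $\operatorname{Gal}(\overline\QQ/\QQ(\zeta_N))$.

Part (2). We may assume $l\ge1$. There are infinitely many primes $\ell\equiv m\pmod{Nl}$, and for these $W_{\ell,l}=W_{m,l}$. By \eqref{frob} and Part (1), the two sides of the formula are congruent modulo infinitely many primes, hence equal.

Part (3). If $m$ is prime to $N$, the first assertion follows from Part (2). The general case reduces to this one upon conjugating by a power of $\check T$. The second assertion follows from Part (2) for $v=(1,0)$. It then follows in general from \eqref{cov}, because $\SL_2(\ZZ/N)$ is transitive on primitive vectors.
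\end{proof}

\section{Galois conjugates of codegrees}\label{codeg}

Ostrik \cite{Os} proved that Galois conjugate formal codegrees of a fusion category differ by a unit. To extend this to our setting, we first have to control the unipotent part of the twist. Let $t_j$ be the linear form on $K_\kk$ given by $t_j(P)=t_P(\theta^j)$.

\begin{lemma}\label{periodic}
If $\varphi$ is regular and $j\geq0$, then $t_{j+N}(R_\varphi)=t_j(R_\varphi)$.
\end{lemma}

\begin{proof}
Write $\B$ as the category of modules over a ribbon quasi-Hopf algebra $H$. The modified trace is the composite of the Hattori-Stallings trace with a linear form on $H/[H,H]$. Fix a projective module $P$. Choose a finitely generated subring $\mathcal O\subset\kk$ over which $H$, its structure, this linear form and the projective module $P$ are defined. We assume that $\mathcal O$ also contains $\zeta_N$ and the finitely many numbers $f_\varphi^{-1}$, $t_j(P_U)$ and $t_{j+N}(P_U)$.

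Let $\el$ be a maximal ideal of $\mathcal O$ whose residue characteristic $\ell$ satisfies $\ell>\dim H+1$ and $\ell\equiv1\pmod N$. Let $H_\el$ be the reduction of $H$ over an algebraic closure of $\mathcal O/\el$. Recall that the $\ell$-th power map is well defined and additive on $H_\el/[H_\el,H_\el]$, and is compatible with Hattori-Stallings traces. The classes killed by one of its iterates are those of the elements of the radical (see \cite{Ku}). Since $\ell>\dim H$, these classes are killed by the first iterate. Hence $t(g^\ell)=0$ for every nilpotent endomorphism $g$ of a projective $H_\el$-module.

Take $g=r^j(r^N-1)$ on the reduction of $P^{\otimes\ell}\otimes\unit$. By \eqref{full}, $g^\ell=\theta^j(\theta^N-1)$, which is nilpotent. Thus $(t_{j+N}-t_j)(P^\ell)\in\el$. By \eqref{powers} and Proposition \ref{galois}(1), this says that
$$\sum_{\varphi\text{ regular}}\frac{\varphi(P)}{f_\varphi}\,(t_{j+N}-t_j)(R_\varphi)\in\el .$$
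The ideals $\el$ considered have zero intersection, because for $0\neq x\in\mathcal O$ the ring $\mathcal O[x^{-1}]$ has maximal ideals of every sufficiently large residue characteristic. So the sum vanishes for every $P$. The lemma follows, since the regular characters are linearly independent on $J$.
\end{proof}

\begin{proposition}\label{dnumber}
If $\varphi$ and $\varphi'$ are Galois conjugate regular characters, then $f_\varphi/f_{\varphi'}$ is an algebraic unit.
\end{proposition}

\begin{proof}
By Proposition \ref{galois}(1), $\varphi=\sigma_k\varphi'$ for some $k$. For a prime $\ell\equiv k\pmod N$, define a linear endomorphism of $A_\kk$ by
$$\psi_\ell(x)=T^{-1/\ell}\,W_{\ell,1}(x)\unit .$$
It preserves $A\otimes\overline\ZZ$ and $\overline K\otimes\overline\ZZ$, and $\psi_\ell(U)\equiv U^\ell\pmod\el$ by \eqref{frob}.

Let $P,P'$ be projective. The invariant of $L_{1,\ell}(P',P,\unit)$ is $t_{P\otimes P'}(\theta^\ell(\id\otimes\theta_{P'}^{-\ell}))$. Using a composition series of $P'$, we see that it equals $t_\ell((T^{-\ell}\overline{P'})P)$. By \eqref{swap}, it is also the invariant of $L_{\ell,1}(\unit,P,P')$. Therefore
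\begin{equation}\label{unitcore}
h\bigl(T^{1/\ell}\psi_\ell(\overline P),\,y\bigr)=t_\ell\bigl((T^{-\ell}y)P\bigr)\qquad(P\in K_\kk,\ y\in J).
\end{equation}

Take $P=R_\varphi$. The right-hand side is $\varphi(T^{-\ell}y)\,t_\ell(R_\varphi)$, which by Lemma \ref{periodic} depends only on $k$. Hence $\psi_\ell(e_\varphi)$ depends only on $k$. Write $e_{\varphi'}=\sum a_UU$. For almost all $\ell\equiv k$ we have
$$\psi_\ell(e_\varphi)=\sum\sigma_k(a_U)\psi_\ell(U)\equiv\sum a_U^\ell U^\ell\equiv e_{\varphi'}^\ell=e_{\varphi'}\pmod\el .$$
We conclude that
\begin{equation}\label{psie}
\psi_\ell(e_\varphi)=e_{\varphi'} .
\end{equation}

Next consider the nonzero linear form $\beta(x)=h(T^{1/\ell}x,T^\ell e_\varphi)$ on $J$. By Proposition \ref{galois}(2), $W_{\ell,1}(e_\varphi)=T^{1/\ell}E_{\varphi'}T^{-1/\ell}$. Its adjoint $W_{1,\ell}(e_\varphi)=T^\ell E_\varphi T^{-\ell}$ fixes $T^\ell e_\varphi$. So $\beta E_{\varphi'}=\beta$, that is, $\beta$ is a multiple of $\varphi'$. On the other hand, \eqref{unitcore} and \eqref{powers} show that $\beta\psi_\ell$ is a multiple of $\varphi$ on $J$. Evaluating at $e_\varphi$ by means of \eqref{psie}, we get
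\begin{equation}\label{psichar}
\varphi'(\psi_\ell(x))=\varphi(x)\qquad(x\in J).
\end{equation}

Let $\mathfrak a_\varphi\subset\overline\ZZ$ be the nonzero ideal generated by the numbers $\varphi(P_U)$, which are the coordinates of $\overline R_\varphi$. By \eqref{psichar}, $\mathfrak a_\varphi\subset\mathfrak a_{\varphi'}$. By \eqref{psie}, $\psi_\ell(\overline R_\varphi)=(f_\varphi/f_{\varphi'})\overline R_{\varphi'}$, so $(f_\varphi/f_{\varphi'})\mathfrak a_{\varphi'}\subset\mathfrak a_\varphi$. Thus $f_\varphi/f_{\varphi'}$ stabilizes $\mathfrak a_{\varphi'}$ and is an algebraic integer. By symmetry, so is its inverse.
\end{proof}

\section{Primes dividing the dimension once}\label{block}

In this section, $p$ is an odd prime dividing $M$ exactly once.

\subsection{The block of the Frobenius-Perron character}

\begin{lemma}\label{primetop}
Some projective object of $\B$ has dimension prime to $p$.
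\end{lemma}

\begin{proof}
Choose $\vartheta\in\End(\id_\B)$ with $\vartheta^p=\theta$. Let $\nu(V,Z)$ be the trace of $r(\id\otimes\vartheta_Z)$ acting on $\Hom(V^{\otimes p}\otimes Z,\unit)$. By \eqref{full}, the $p$-th power of this operator is the identity, so
$$\nu(V,Z)\equiv\dim\Hom(V^{\otimes p}\otimes Z,\unit)\pmod{1-\zeta_p}.$$
If one variable is projective, the filtrations used in Section \ref{rotation} split. Then $\nu$ is additive on exact sequences in the other variable.

Suppose that $p$ divides every $d(P_U)$. Then $\overline R=p[Y]$ for an object $Y$ of dimension $M/p$, and $p\,\nu(R,Y)=\nu(R,R)=p\,\nu(Y,R)$. But $\dim\Hom(R\otimes X,\unit)=d(X)$ for all $X$. So $\nu(R,Y)\equiv M^p/p\equiv0$, whereas $\nu(Y,R)\equiv(M/p)^p\not\equiv0$, a contradiction.
\end{proof}

Let $\Lambda=e(A\otimes\ZZ_p)$ be the local factor of $A\otimes\ZZ_p$ through which $d$ factors, and let $\Omega$ be the set of all characters of $A$ which factor through it. The idempotent $e$ and the set $\Omega$ are invariant under duality. The next lemma is in the spirit of Brauer's theory of blocks of defect one, and of the work of Hanaki and Uno on association schemes of prime order \cite{HU}.

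\begin{lemma}\label{rigid}
The Cartan map is an isomorphism $e(K\otimes\ZZ_p)\to\Lambda$. Moreover $\Lambda\otimes\QQ_p=\QQ_p\times L$, where the first projection is $d$ and $L$ is a totally ramified field extension of $\QQ_p$.
\end{lemma}

\begin{proof}
The $\ZZ_p$-modules $e(K\otimes\ZZ_p)$ and $\Lambda$ are dual to each other. The image of the Cartan map is an ideal of $\Lambda$, which contains a unit by Lemma \ref{primetop}. This proves the first assertion. It also gives an isomorphism of $\Lambda$-modules $\Lambda\simeq\Hom(\Lambda,\ZZ_p)$ sending $\overline R$ to $d$.

Let $I\subset\Lambda$ be the kernel of $d$, and put $\Lambda'=\Lambda/\ZZ_p\overline R$. Then $\Lambda'\simeq\Hom(I,\ZZ_p)$. So the ring $\Lambda'$ is free over $\ZZ_p$, and $\End_{\Lambda'}(I)=\Lambda'$. The natural map $I\to\Lambda'$ is injective, with cokernel $\ZZ_p/M\ZZ_p=\mathbb F_p$. It therefore identifies $I$ with the maximal ideal of $\Lambda'$.

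Put $I^{-1}=\{x\in\Lambda'\otimes\QQ_p\mid xI\subset\Lambda'\}$. This module strictly contains $\Lambda'$, because $\Lambda'/p\Lambda'$ has a nonzero socle. Since $\End_{\Lambda'}(I)=\Lambda'$, we cannot have $I^{-1}I\subset I$. So $I$ is invertible, and $\Lambda'$ is a discrete valuation ring with residue field $\mathbb F_p$.
\end{proof}

\begin{lemma}\label{cauchy}
The prime $p$ divides $N$.
\end{lemma}

\begin{proof}
Otherwise there is a power $m>1$ of $p$ with $m\equiv1\pmod N$, and $W_{m,1}=W_{1,1}$ on $J$. By \eqref{frob}, $(V^m-V)\overline K\subset p\overline K$ for all objects $V$. Since $\Lambda$ is a direct factor of $\overline K\otimes\ZZ_p$, the identity $x^m=x$ holds in $\Lambda/p\Lambda$. But this algebra is local, with residue field $\mathbb F_p$ and dimension at least $2$, so it has nonzero nilpotent elements.
\end{proof}

Write $N=p^aN'$ with $p\nmid N'$, so that $a\geq1$. We view $(\ZZ/p^a)^\times$ as the subgroup of $(\ZZ/N)^\times$ of elements congruent to $1$ modulo $N'$, which is the inertia group at $p$. By Lemma \ref{rigid} and Proposition \ref{galois}(1), all characters in $\Omega$ are regular, and
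\begin{equation}\label{orbit}
\Omega^\circ=\Omega\setminus\{d\}\ \text{ is a single orbit of }(\ZZ/p^a)^\times .
\end{equation}

Let $K_\Omega$ be the span of the $R_\varphi$, $\varphi\in\Omega$. It is stable under $T_p$ by Proposition \ref{osima}. The Cartan map identifies it with the span of the corresponding $e_\varphi$ in $J$.

\subsection{The distribution of twists}
Call \emph{degree} of $U$ the $p$-primary part of $\theta_U$. For $x\in K_\kk$, let $x^{(\lambda)}$ be its component of degree $\lambda$. The \emph{mass} of a degree $\lambda$ is
$$\mu_\lambda=\frac{d(R^{(\lambda)})}{M}=\frac1M\sum_{\deg U=\lambda}d(U)d(P_U).$$
It is a positive rational number. All coordinates of $R$ are nonzero, and $R^{(\lambda)}\in K_\Omega$. So the eigenvalues of $T_p$ on $K_\Omega$ are exactly the degrees of the simple objects. They include $1$ and generate a group of order $p^a$.

\begin{proposition}\label{masses}
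There are $(p+1)/2$ degrees. One of them, $\lambda_d$, has mass $1/p$ and multiplicity one in $K_\Omega$. Each of the others has mass $2/p$ and multiplicity $2|\Omega^\circ|/(p-1)\in\{1,2\}$.

Moreover, let $\Pi$ be the projection of $K_\Omega$ onto its component of degree $\lambda_d$. Then $\Tr(\Pi E_\varphi)=(p-1)/(p\,|\Omega^\circ|)$ for all $\varphi\in\Omega^\circ$.
\end{proposition}

\begin{proof}
The $p$-primary part $\check T_p$ of $\check T$ commutes with each $E_\varphi$ by \eqref{cov}, so it preserves $K_\Omega$. Let the free group on two letters act on $K_\Omega$ through $T_p$ and $\check T_p$. Map it onto $\SL_2(\ZZ/p^a)$ by sending the letters to $(m,l)\mapsto(m,l+m)$ and $(m,l)\mapsto(m+l,l)$.

For $v\in(\ZZ/p^a)^2$ primitive and $\varphi\in\Omega$, let $\pi_v(\varphi)$ be the restriction to $K_\Omega$ of $W_{\tilde v}(e_\varphi)$, where $\tilde v\equiv v\pmod{p^a}$ and $\tilde v\equiv(1,0)\pmod{N'}$. By \eqref{cov} and Proposition \ref{galois}, we have for every word $g$ and every $k\in(\ZZ/p^a)^\times$
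\begin{equation}\label{proj}
\pi_{(1,0)}(\varphi)=E_\varphi,\qquad g\,\pi_v(\varphi)\,g^{-1}=\pi_{gv}(\varphi),\qquad\pi_{kv}(\varphi)=\pi_v(\sigma_k^{-1}\varphi).
\end{equation}
In particular, for fixed $v$, the $\pi_v(\varphi)$ form a complete system of orthogonal idempotents of rank one.

We first show that the kernel $\mathcal N$ of the map to $\SL_2(\ZZ/p^a)$ acts by scalars. By \eqref{proj}, it acts diagonally in the basis $(R_\varphi)$. The group $\SL_2(\ZZ/p^a)$ permutes the joint eigenspaces of $\mathcal N$. The diagonal operator $\check T_p$ preserves each of them, and its matrix normally generates $\SL_2(\ZZ/p^a)$. So $T_p$ preserves each of them too. The eigenspace containing $R$ therefore contains $R^{(1)}$. This vector is rational and not proportional to $R$, so by \eqref{orbit} it involves every $R_\varphi$ with $\varphi\in\Omega^\circ$. Hence this eigenspace is all of $K_\Omega$.

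The operator $T_p$ commutes with $\pi_{(0,1)}(\varphi)$, so it acts on its image by a scalar $\lambda_\varphi$. Put $\eta_\varphi=\lambda_\varphi/\lambda_d$. Let $g_k$ be a word with matrix $(m,l)\mapsto(k^{-1}m,kl)$. By the previous paragraph, $g_kT_pg_k^{-1}$ is a scalar multiple of $T_p^{k^2}$. Together with \eqref{proj}, this gives
$$\eta_{\sigma_k\varphi}=\eta_\varphi^{\,k^2}.$$
So the $\eta_\varphi$, $\varphi\in\Omega^\circ$, all have the same order, which must be $p^a$. In particular $\lambda_d$ has multiplicity one and $\Pi=\pi_{(0,1)}(d)$. Put $\mu=\mu_{\lambda_d}=\Tr(\Pi E_d)$. Then $0<\mu<1$.

Put $w_\varphi=\Tr(\pi_{(0,1)}(\varphi)E_d)$, so that $\mu_\lambda=\sum_{\lambda_\varphi=\lambda}w_\varphi$. Conjugation by the $g_k$ shows that $w_\varphi=(1-\mu)/|\Omega^\circ|$ for all $\varphi\in\Omega^\circ$. Conjugation by a word with matrix $(m,l)\mapsto(l,-m)$ shows that $\Tr(\Pi E_\varphi)$ has the same value. Lastly, conjugation by $\check T_p$ gives
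\begin{equation}\label{gauss}
\mu=\Tr(\pi_{(1,1)}(d)E_d)=\Tr(T_pE_dT_p^{-1}E_d)=\Bigl|\sum_\lambda\mu_\lambda\lambda\Bigr|^2=|\mu+(1-\mu)s|^2 .
\end{equation}
Here $s$ is the average of $\eta_\varphi^{\,k^2}$ over $k\in(\ZZ/p^a)^\times$, for any $\varphi\in\Omega^\circ$.

If $a\geq2$ then $s=0$, and \eqref{gauss} contradicts $0<\mu<1$. So $a=1$, and $s=(\gamma-1)/(p-1)$, where $\gamma$ is a quadratic Gauss sum. Equation \eqref{gauss} becomes
$$|p\mu-1+(1-\mu)\gamma|^2=(p-1)^2\mu .$$
If $\gamma^2=p$, the rationality of $\mu$ forces $(p\mu-1)(1-\mu)=0$. If $\gamma^2=-p$, expanding the left-hand side gives the same equation. Hence $\mu=1/p$. The values $\eta_\varphi^{\,k^2}$ form a set of $(p-1)/2$ elements, each attained equally often, and $|\Omega^\circ|$ divides $p-1$. All the assertions follow.
\end{proof}

\begin{proposition}\label{kernel}
If $U$ has degree $1$, then $\varphi(U)=d(U)$ for all $\varphi\in\Omega$.
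\end{proposition}

\begin{proof}
The involution $P_U\mapsto P_{U^*}$ preserves degrees and sends $R_\varphi$ to $R_{\varphi^*}$, where $\varphi^*(X)=\varphi(X^*)$. Let $K_\Omega^+$ be its space of fixed points in $K_\Omega$. It contains every $R^{(\lambda)}$.

Suppose first that the component of degree $1$ of $K_\Omega^+$ is spanned by $R^{(1)}$. Comparing the coefficients of $P_\unit$, we get $(R_\varphi+R_{\varphi^*})^{(1)}=2R^{(1)}$. Thus $\varphi(U)+\varphi(U^*)=2d(U)$ for $U$ of degree $1$, and $\varphi(U)=d(U)$ by Lemma \ref{known}(1).

It remains to exclude the opposite case. There, Proposition \ref{masses} gives $\lambda_d\neq1$, $|\Omega^\circ|=p-1$ and $\dim K_\Omega^+>(p+1)/2$. So duality has a fixed point in $\Omega^\circ$, and by \eqref{orbit} we have $\varphi^*=\varphi$ for all $\varphi\in\Omega$.

Since $\lambda_d$ has multiplicity one, $\Pi R_\varphi=\kappa_\varphi R^{(\lambda_d)}$ for some scalar $\kappa_\varphi$. In other words, $\varphi(U)=\kappa_\varphi d(U)$ for all $U$ of degree $\lambda_d$. Hence $\varphi(R^{(\lambda_d)})=\kappa_\varphi M/p$, and Proposition \ref{masses} yields
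$$\frac1p=\Tr(\Pi E_\varphi)=\frac{\varphi(\Pi R_\varphi)}{f_\varphi}=\frac{\kappa_\varphi^2M}{p\,f_\varphi}.$$
So $f_\varphi=\kappa_\varphi^2M$, and
$$R^{(\lambda_d)}=\sum_{\varphi\in\Omega}\frac{\varphi(R^{(\lambda_d)})}{f_\varphi}R_\varphi=\frac1p\sum_{\varphi\in\Omega}\kappa_\varphi^{-1}R_\varphi .$$
The coefficient of $P_\unit$ on the left is zero, and $\kappa_d=1$. Therefore, for $\varphi\in\Omega^\circ$,
$$\kappa_\varphi=-\sum_{\varphi'\in\Omega^\circ}\kappa_\varphi/\kappa_{\varphi'} .$$
By Proposition \ref{dnumber}, each term of this sum is a unit. Thus $\kappa_\varphi$ is a nonzero algebraic integer. By Lemma \ref{known}(1), all its conjugates have absolute value at most $1$. So $|\kappa_\varphi|=1$ and $|f_\varphi|=M$, whence $\varphi(U)=\xi_Ud(U)$ for some $\xi\in\Aut_\otimes(\id_\B)$. As $\varphi^*=\varphi$, we have $\xi_U=\pm1$, so $\varphi$ is rational. This contradicts \eqref{orbit}, because $|\Omega^\circ|=p-1\geq2$.
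\end{proof}

\subsection{Proof of Theorem \ref{A}}
Consider the objects $X$ such that $\varphi(X)=d(X)$ for all $\varphi\in\Omega$. They are closed under direct sums, tensor products and duals. They are also closed under subquotients, by Lemma \ref{known}(1). So they form a tensor subcategory, which contains $\B_0$ by Proposition \ref{kernel}.

Conversely, write $R^{(1)}=\sum_{\varphi\in\Omega}a_\varphi R_\varphi$. The coefficient of $P_\unit$ gives $\sum a_\varphi=1$. If $U$ belongs to our subcategory, the coefficient of $P_U$ in $R^{(1)}$ is then $d(U)\neq0$, so $U$ has degree $1$. Hence the subcategory is exactly $\B_0$.

Since $\B_0$ contains the projective covers of its simple objects, $\FPdim\B_0=\mu_1M$. By (F4) and Proposition \ref{masses}, its centralizer $\E$ has dimension $p$ or $p/2$. The latter is not an algebraic integer, so $\FPdim\E=p$, and $\E$ is pointed by (F5). If $\E$ were degenerate, it would be contained in $\E'=\B_0$. This is excluded by (F3), as $\FPdim\B_0=M/p$ is prime to $p$. Hence $\E=\C(\ZZ/p,Q)$, and $\B\simeq\E\boxtimes\B_0$ by (F4). \qed

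\section{Braided tensor categories of odd dimension}\label{odd}

\subsection{Ribbon structures}
In odd dimension, the ribbon hypothesis of Theorem \ref{A} is automatic.

\begin{lemma}\label{ribbon}
A nondegenerate braided finite tensor category $\B$ of odd integer dimension $M$ admits a ribbon structure.
\end{lemma}

\begin{proof}
The category $\B$ is integral by (F2). Let $\Theta$ be the canonical automorphism of $\id_\B$ of which any ribbon twist is a square root. The pairs $(X,\tau)$, with $\tau\in\Aut(X)$ and $\tau^2=\Theta_X$, form a ribbon category $\widetilde\B$ with twist $\tau$ \cite{KT}. Since $\Theta$ has a square root in $\End(\id_\B)$, we have $\widetilde\B\simeq\B\oplus\B$ as an abelian category. The two summands are exchanged by the invertible object $z=(\unit,-1)$, whose twist is $-1$. Thus $\widetilde\B$ is finite and integral, of dimension $2M$. Its Grothendieck groups $\widetilde A$ and $\widetilde K$ are free over the group ring $\ZZ[z]$, and reduce modulo $z-1$ to those of $\B$.

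As $M$ is odd, $\overline R/M$ is an idempotent of $A\otimes\ZZ_2$. It cuts out summands of rank one of $K\otimes\ZZ_2$ and $A\otimes\ZZ_2$, and the Cartan map is bijective between them. Lift it to an idempotent $e\in\widetilde A\otimes\ZZ_2$. By Nakayama's lemma, $e(\widetilde K\otimes\ZZ_2)$ and $e(\widetilde A\otimes\ZZ_2)$ are free of rank one over the local ring $\ZZ_2[z]$, and the Cartan map is again bijective between them. So exactly two characters of $\widetilde A$ are nonzero on $e$: they are $d$ and a character $\varphi$ with $\varphi(z)=-1$. The preimage of $e$ is
$$y=\frac{R_d}{2M}+\frac{R_\varphi}{f_\varphi},$$
where $R_d$, $R_\varphi$ and $f_\varphi$ are computed in $\widetilde\B$.

By Proposition \ref{osima}, $T_2$ fixes $e=e\unit$, hence it fixes $y$. So the coefficient of $P_z$ in $y$ vanishes, that is, $f_\varphi=2M$. By Lemma \ref{known}(1), there is $\xi\in\Aut_\otimes(\id_{\widetilde\B})$ with $\xi_z=-1$. Its square descends to $\B$, so $\xi^{2M}=1$ by (F2). Then $\xi^M$ defines a $\ZZ/2$-grading of $\widetilde\B$ in which $z$ is odd. The even part is a ribbon category, and the forgetful functor is a braided equivalence from it to $\B$.
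\end{proof}

\subsection{Proof of Theorem \ref{B}}
The category of transparent objects of $\B$ has odd dimension, so it is of the form $\rep G$. The de-equivariantization $\B_G$ is a nondegenerate braided finite tensor category of dimension $\FPdim\B/|G|$, and $\B\simeq(\B_G)^G$; see the proof of \cite[Theorem 5.3]{EGNO2}. By \cite{BN}, this gives an exact sequence $\rep G\to\B\to\B_G$.

By (F2) and Lemma \ref{ribbon}, $\B_G$ is an integral modular category. Let $m$ be the product of the primes dividing its dimension exactly once. Applying Theorem \ref{A} to these primes in turn, we obtain $\B_G\simeq\C(\ZZ/m,Q)\boxtimes\D$, with $\D$ as required. \qed

\subsection{Proof of Theorem \ref{C}}
An equivariantization of a fusion category is semisimple. By Theorem \ref{B}, we may therefore assume that $\B$ is integral modular of dimension $M=s^2$, where $s$ is a prime or a product of two distinct primes. We follow the counting argument given for centers in \cite[Section 4]{EN}.

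We use the following results from \cite[Propositions 3.2, 4.2 and 4.4]{EGNO2}. The regular characters $\varphi_X$ are indexed by the simple projective objects $X$, and the object $X_0$ corresponding to $d$ is self-dual. The algebraic integer $a_X=\varphi_X(X_0)^2$ equals $d(X)^2f_{\varphi_X}/M$. Lastly, $a_X=d(X)^2$ if $X=X_0$ or if $d(X)$ is prime to $s$.

By \eqref{powers}, for $j\geq1$ the multiplicity of $X_0$ in $X_0^{\otimes 2j+1}$ is
$$\frac1{s^2}\sum_Xd(X)^2a_X^{\,j}.$$
For each prime $\ell\mid s$, choose a prime $\el$ of $\overline\ZZ$ above $\ell$. Let $I_\ell$ be the set of $X$ with $\ell\nmid d(X)$ and $a_X\notin\el$. Choose $j$ such that each $a_X^{\,j}$ is congruent to $0$ or $1$ modulo $\ell^2$ in the localization at $\el$. Since the multiplicity is an integer, $\ell^2$ divides $\sum_{X\in I_\ell}d(X)^2$.

Let $I$ be the union of the $I_\ell$. If $X\in I\setminus I_\ell$, then $\ell\mid d(X)$: otherwise $d(X)$ would be prime to $s$, and $X$ would lie in $I_\ell$. Hence $s^2$ divides $\sum_{X\in I}d(X)^2$.

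Suppose that $\B$ is not semisimple. Then $\sum_Xd(X)^2<s^2$. In particular $d(X_0)<s$, so $X_0\in I$. Thus $0<\sum_{X\in I}d(X)^2<s^2$, a contradiction. \qed

\subsection{Factorizable Hopf algebras}

\begin{corollary}
Let $H$ be a finite dimensional factorizable Hopf algebra which is ribbon or of odd dimension. Let $p$ be an odd prime dividing $\dim H$ exactly once. Then $H\simeq\kk[\ZZ/p]\otimes H_0$ as Hopf algebras, for some Hopf algebra $H_0$.
\end{corollary}

\begin{proof}
By Theorem \ref{A} and Lemma \ref{ribbon}, $H$ has a character $\alpha$ of order $p$ whose monodromy with itself is nontrivial. Monodromy with $\alpha$ is given by a central grouplike element $z$ of order $p$, with $\alpha(z)\neq1$. So the projection $H\to\kk^{\langle\alpha\rangle}$ is split by the central Hopf subalgebra $\kk\langle z\rangle$.

By the Nichols-Zoeller theorem, $\langle z\rangle$ is the unique Sylow $p$-subgroup of the group of grouplike elements. It therefore contains $(\alpha\otimes\id)(\mathcal R)$, where $\mathcal R$ is the $R$-matrix. Applying $\alpha\otimes\id$ to the identity $\mathcal R\Delta(x)=\Delta^{\mathrm{op}}(x)\mathcal R$, we see that $\alpha$ is central in $H^*$. Hence the action and the coaction in the Radford biproduct decomposition of $H$ are both trivial, and this biproduct is a tensor product.
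\end{proof}

\begin{thebibliography}{EGNO2}

\bibitem[An]{An} {\sc N. Andruskiewitsch}, \emph{About finite dimensional Hopf algebras}, Contemp. Math. \textbf{294} (2002), 1--57.

\bibitem[BYZ]{BYZ} {\sc J. Bao}, {\sc Z. Yu} and {\sc Y. Zheng}, \emph{On quasi-triangular Hopf algebras of square-free dimensions}, preprint \texttt{arXiv:2611.25676}.

\bibitem[BN]{BN} {\sc A. Brugui\`eres} and {\sc S. Natale}, \emph{Exact sequences of tensor categories}, Int. Math. Res. Not. \textbf{2011} (2011), 5644--5705.

\bibitem[BD]{BD} {\sc S. Burciu} and {\sc J. Dong}, \emph{On braided fusion categories of almost square-free dimension and pointed central de-equivariantizations}, preprint \texttt{arXiv:2611.40729}.

\bibitem[DN]{DN} {\sc J. Dong} and {\sc S. Natale}, \emph{On the classification of almost square-free modular categories}, Algebr. Represent. Theory \textbf{21} (2018), 1353--1368.

\bibitem[Et]{Et} {\sc P. Etingof}, \emph{On Vafa's theorem for tensor categories}, Math. Res. Lett. \textbf{9} (2002), 651--657.

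\bibitem[EGNO]{EGNO} {\sc P. Etingof}, {\sc S. Gelaki}, {\sc D. Nikshych} and {\sc V. Ostrik}, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., Providence, RI, 2015.

\bibitem[EGNO2]{EGNO2} {\sc P. Etingof}, {\sc S. Gelaki}, {\sc D. Nikshych} and {\sc V. Ostrik}, \emph{Tensor categories of prime Frobenius-Perron dimension}, preprint \texttt{arXiv:2612.45644}.

\bibitem[EN]{EN} {\sc P. Etingof} and {\sc D. Nikshych}, \emph{Tensor categories of Frobenius-Perron dimension $pq$}, preprint \texttt{arXiv:2612.48448}.

\bibitem[EO]{EO} {\sc P. Etingof} and {\sc V. Ostrik}, \emph{Finite tensor categories}, Mosc. Math. J. \textbf{4} (2004), 627--654.

\bibitem[GR]{GR} {\sc A. M. Gainutdinov} and {\sc I. Runkel}, \emph{Projective objects and the modified trace in factorisable finite tensor categories}, Compos. Math. \textbf{156} (2020), 770--821.

\bibitem[GKP]{GKP} {\sc N. Geer}, {\sc J. Kujawa} and {\sc B. Patureau-Mirand}, \emph{Generalized trace and modified dimension functions on ribbon categories}, Selecta Math. (N.S.) \textbf{17} (2011), 453--504.

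\bibitem[HU]{HU} {\sc A. Hanaki} and {\sc K. Uno}, \emph{Algebraic structure of association schemes of prime order}, J. Algebraic Combin. \textbf{23} (2006), 189--195.

\bibitem[KSZ]{KSZ} {\sc Y. Kashina}, {\sc Y. Sommerh\"auser} and {\sc Y. Zhu}, \emph{On higher Frobenius-Schur indicators}, Mem. Amer. Math. Soc. \textbf{181} (2006), no. 855.

\bibitem[KT]{KT} {\sc C. Kassel} and {\sc V. Turaev}, \emph{Double construction for monoidal categories}, Acta Math. \textbf{175} (1995), 1--48.

\bibitem[Ku]{Ku} {\sc B. K\"ulshammer}, \emph{Group-theoretical descriptions of ring-theoretical invariants of group algebras}, Progr. Math. \textbf{95} (1991), 425--442.

\bibitem[LW]{LW} {\sc R. Laugwitz} and {\sc C. Walton}, \emph{Constructing non-semisimple modular categories with relative monoidal centers}, Int. Math. Res. Not. \textbf{2022} (2022), 15826--15868.

\bibitem[Na1]{Na1} {\sc S. Natale}, \emph{$R$-matrices and Hopf algebra quotients}, Int. Math. Res. Not. \textbf{2006} (2006), 1--18.

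\bibitem[Na2]{Na2} {\sc S. Natale}, \emph{On weakly group-theoretical non-degenerate braided fusion categories}, J. Noncommut. Geom. \textbf{8} (2014), 1043--1060.

\bibitem[NS]{NS} {\sc S.-H. Ng} and {\sc P. Schauenburg}, \emph{Congruence subgroups and generalized Frobenius-Schur indicators}, Comm. Math. Phys. \textbf{300} (2010), 1--46.

\bibitem[Os]{Os} {\sc V. Ostrik}, \emph{On formal codegrees of fusion categories}, Math. Res. Lett. \textbf{16} (2009), 895--901.

\bibitem[Sh]{Sh} {\sc K. Shimizu}, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. \textbf{355} (2019), 106778.

\bibitem[SZ]{SZ} {\sc Y. Sommerh\"auser} and {\sc Y. Zhu}, \emph{Hopf algebras and congruence subgroups}, Mem. Amer. Math. Soc. \textbf{219} (2012), no. 1028.

\bibitem[ZLY]{ZLY} {\sc X. Zhen}, {\sc G. Liu} and {\sc J. Yu}, \emph{Hopf algebras of dimension $pq$ are trivial}, preprint \texttt{arXiv:2611.39864}.

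\end{thebibliography}

\end{document}
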